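\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Th}{\Theta}
\newcommand{\Si}{\Sigma}
\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Indefinite binary theta series]{Modularity and linear relations for indefinite binary theta series}
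\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

We study the series
$$\Th_{Q,f}=\sum_{m,n\ge 0}f(m,n)q^{Q(m,n)}-\sum_{m,n<0}f(m,n)q^{Q(m,n)},$$
where $Q=am^2+2bmn+cn^2$ is a rational form with $a,b,c>0$ and $b^2>ac$, and $f$ is an arbitrary doubly periodic function. Polishchuk \cite{P2} proved that $\Th_{Q,f}$ is modular of weight $1$ if $fq^Q$ sums to zero along every horizontal and every vertical line. He also proved that the series of this kind span the same space as Hecke's indefinite theta series \cite{He2}.

We show that, after a symmetrization of $f$, his condition is also necessary. More generally, we decide when a linear combination of such series with different forms $Q$ is modular of weight $1$, and we identify the modular forms that occur. We also prove that every linear relation comes from cutting cones into pieces and moving the pieces by rational isometries. This solves the problem on linear relations posed in \cite[2.1]{P2}, which contains Hecke's problem of deciding which of his series vanish. Finally, we settle the non-vanishing question of \cite[2.1]{P2} on orbits of dihedral groups. The answer is positive for odd symmetric orbits and negative for asymmetric ones.

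Special families of modular double sums were found by Kac and Peterson \cite{KP} and in \cite{P1}. The latter paper also contains some non-vanishing results, and a conjectural description of the modular sums by Massey products, which we do not discuss. Zwegers \cite{Zw}, extending \cite{GZ}, completed all our series to non-holomorphic modular forms. The sufficiency of the balancing condition introduced below can also be read off from his completion. The relation between binary theta series and dihedral newforms goes back to Hecke; see \cite{ST} for its adelic form, \cite{Ri} for self-twists, and \cite{Ka} for a spanning theorem in the definite case. Our proof does not use completions. It recovers the summation data from the coefficients of the series by means of the equidistribution of primes.

\section{Main result}

\subsection{Kernels and Hecke's series}
Modular forms are holomorphic forms for congruence subgroups of $\SL_2(\Z)$. Rational exponents of $q$ are allowed, and $a_F(n)$ denotes the coefficient of $q^n$ in $F$.

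A {\it plane} is a two-dimensional $\Q$-space $V$ with a quadratic form $Q$ of signature $(1,1)$. We identify it with $(K,\alpha\Nm)$, where $\alpha\in\Q_{>0}$ and $K$ is a real quadratic field or $\Q\oplus\Q$. In the latter case $V$ is called {\it split}. Two planes with the same $K$ are isometric if and only if they have a non-zero value in common. In particular, the split plane is unique. The isometry group $G$ of $V$ consists of the maps $x\mapsto tx$ and $x\mapsto t\ov x$ with $t$ in $T=\{t\in K:\Nm t=1\}$. Let $\cO$ be the maximal order of $K$ and let $E\subset T$ be its group of totally positive units. This group is infinite cyclic if $K$ is a field and trivial otherwise.

The cone $C=\{Q>0\}\subset V\otimes\R$ has two components $\pm C^+$, where $C^+$ is the totally positive one. Put $\sign=\pm1$ on $\pm C^+$, and define the character $\sign$ of $G$ by $gC^+=\sign(g)C^+$. Let $\cS(V)$ be the space of functions $V\to\mathbb C$ that are supported on a lattice and periodic under a lattice.

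A {\it sector} is an open cone $\Si\subset C^+$ spanned by two independent vectors of $V$. If $V$ is split, its edges may be isotropic. Let $w_\Si$ be the odd function on $C$ that equals $1$ on $\Si$, $1/2$ on the non-isotropic edges of $\Si$, and $0$ on the rest of $C^+$. A {\it kernel} is a finite sum
$$\phi(\rho,x)=\sum_j w_{\Si_j}(\rho)f_j(x),\qquad \rho\in C,\quad x\in V,\quad f_j\in\cS(V).$$
Its theta series is
$$\Th_\phi=\sum_{x\in V\cap C}\phi(x,x)q^{Q(x)}.$$
Put $(\phi\circ g)(\rho,x)=\phi(g\rho,gx)$. We write $\phi\sim\phi'$ if $\phi-\phi'$ is a finite sum of terms $\psi\circ g-\psi$, where $\psi$ is a kernel and $g\in G$. Equivalent kernels have the same theta series.

For a ray $\rho\subset C$ let $\partial_\rho\phi\in\cS(V)$ be the jump of $\phi$ as its first argument crosses $\rho$ counterclockwise. We call $\phi$ {\it balanced} if
\begin{equation}\label{bal}
\sum_{g\in G}\partial_\rho(\phi\circ g)=0\quad\text{for every ray }\rho\subset C.
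\end{equation}
The stabilizer of a ray has at most two elements, so the sum is finite. It suffices to check \eqref{bal} on the edges of the $\Si_j$.

Let $\Si_0$ be a fundamental sector for the action of $E$ on $C^+$ (so $\Si_0=C^+$ if $V$ is split). For $E$-invariant $h\in\cS(V)$ we call $\phi_h=w_{\Si_0}h$ a {\it Hecke kernel}. Its theta series is
$$H(h)=\sum_{x\in (V\cap C)/E}\sign(x)h(x)q^{Q(x)}.$$
Every $h\in\cS(V)$ has a finite $E$-orbit, whose average we denote by $h^E$. Then
\begin{equation}\label{equiv}
H((h\circ g)^E)=\sign(g)H(h^E),\qquad g\in G.
\end{equation}
Hecke's series of a lattice coset $X$ is a non-zero multiple of $H(1_X^E)$.

By a {\it newform} we mean a normalized cuspidal or Eisenstein newform $\theta$ of weight $1$. Every modular form of weight $1$ is a finite sum $F=\sum_\theta F_\theta$, where $F_\theta$ is a combination of the $\theta(q^r)$, $r\in\Q_{>0}$; see \cite[4.6, 4.7]{Mi}. By \cite{DS}, there is an odd two-dimensional Artin representation $\varrho_\theta$ with $a_\theta(\ell)=\Tr\varrho_\theta(\Frob_\ell)$ for almost all primes $\ell$. It determines $\theta$, and it is irreducible exactly when $\theta$ is cuspidal. We say that $\theta$ has {\it real multiplication} if $\varrho_\theta$ is induced from a real quadratic field.

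\subsection{Statement of the main theorem}
We write $F\approx F'$ if $a_F(n)=a_{F'}(n)$ for all $n>0$ outside finitely many classes modulo $\Q^{*2}$.

\begin{thm}\label{main}
Let $\phi_i$ be finitely many kernels on pairwise non-isometric planes, and let $F=\sum_i\Th_{\phi_i}$.
\begin{enumerate}
\item[(a)] $F=0$ if and only if $\phi_i\sim0$ for all $i$. This conclusion already follows from $F\approx0$.
\item[(b)] The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $F$ is a modular form of weight $1$, up to an additive constant;
\item[(ii)] $F\approx F'$ for some modular form $F'$ of weight $1$;
\item[(iii)] every $\phi_i$ is balanced;
\item[(iv)] every $\phi_i$ is equivalent to a Hecke kernel.
\end{enumerate}
\item[(c)] The modular forms arising in {\rm(i)} are exactly the linear combinations of the $\theta(q^r)$, where $\theta$ is Eisenstein or has real multiplication. For a fixed non-split plane $V$, the series $H(h)$ are exactly the modular forms of weight $1$ whose exponents all lie in $Q(V)$.
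\end{enumerate}
\end{thm}

To apply this to a single series $\Th_{Q,f}$, let $V=\Q^2$ and allow any $f\in\cS(\Q^2)$, with summation over rational $m,n$. Rescaling $Q$ brings one back to functions on $\Z^2$. Consider the isometries
$$A(m,n)=(-m-\tfrac{2b}{a}n,\,n),\qquad B(m,n)=(m,\,-n-\tfrac{2b}{c}m).$$
Following \cite{P2}, we call $f$ {\it admissible} if $f\circ A=f\circ B=-f$. By \cite[1.3]{P2}, this is equivalent to the vanishing of the sums of $fq^Q$ along all horizontal and vertical lines.

Let $f^-$ be the odd part of $f$. If $c/a$ is not a rational square, put $f^\flat=f^-$. If $c/a=t^2$ with $t\in\Q_{>0}$, put $f^\flat=\frac12(f^-+f^-\circ\tau_t)$, where $\tau_t(m,n)=(tn,m/t)$. Finally, put
$$\beta_{Q,f}=\frac12\sum_m f(m,0)q^{am^2}+\frac12\sum_n f(0,n)q^{cn^2}.$$

\begin{thm}\label{single}
Let $Q=am^2+2bmn+cn^2$ with $a,b,c\in\Q_{>0}$ and $b^2>ac$.
\begin{enumerate}
\item[(a)] $\Th_{Q,f}$ is modular of weight $1$ if and only if $f^\flat$ is admissible and $\beta_{Q,f}=0$. In that case $\Th_{Q,f}=\Th_{Q,f^\flat}$.
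\item[(b)] If $4b^2/(ac)\notin\Z$, no non-zero $\Th_{Q,f}$ is modular of weight $1$. If $4b^2/(ac)\in\Z$, every modular form of weight $1$ with exponents in $Q(\Q^2)$ equals $\Th_{Q,f}$ for some admissible $f$.
\item[(c)] For admissible $f$, one has $\Th_{Q,f}=0$ if and only if $f$ is a finite sum of functions $h\circ g-\sign(g)h$ with $h\in\cS(\Q^2)$ and $g\in G$.
\end{enumerate}
\end{thm}

\subsection{Proof}
We use the following consequence of Hecke's equidistribution theorem (\cite{He1}; see also \cite[XV, \S5]{La}). Here $\varpi_\fl$ is a uniformizer at $\fl$, viewed as an idele.

\smallskip\noindent
(E) {\it Let $L$ be a number field, $y$ a finite idele of $L$, $U\subset\widehat\cO_L^*$ an open subgroup, and $\Omega\subset (L\otimes\R)^*$ a non-empty open set stable under $\R_{>0}$. Then $y\varpi_\fl U$ contains an element of $L\cap\Omega$ for infinitely many primes $\fl$ of degree one.}

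\medskip\noindent
{\it Step 1. Orbital sums.}
Let $\A$ be the ring of finite adeles of $K$, and let $J=\A^*$ with the idele topology. We identify $\cS(V)$ with $C_c^\infty(\A)$ and put
$$\Phi_\phi(\rho,y)=\sum_{g\in G}\phi(g\rho,gy),\qquad \rho\in C,\ y\in J.$$
This sum is locally finite. Indeed, let $y$ range over a coset of $\widehat\cO^*$. Since $\Nm t=1$ for $t\in T$, the $g$ taking $y$ into a given compact subset of $\A$ lie in finitely many cosets of $E$. If $E$ is infinite, it acts properly on the set of rays in $C$, and every sector is relatively compact in that set.

In particular, $\Phi_\phi(\cdot,y)$ is locally constant off a discrete set of rays, and on those rays it equals the mean of its one-sided limits. For a Hecke kernel,
\begin{equation}\label{orbH}
\Phi_{\phi_h}(\rho,y)=\sign(\rho)\sum_{g\in E\backslash G}\sign(g)h(gy).
\end{equation}

We pass from $\A$ to $J$ by M\"obius inversion, a familiar device in adelic analysis (compare \cite{Me}). For a prime $\fp$ of $K$, let $R_\fp h(y)$ be the average of $h(y/z)$ over $z\in\varpi_\fp\cO_\fp^*$, and put $\mu=\prod_\fp(1-R_\fp)$. Suppose that $h$ vanishes unless $\Nm y$ lies in a fixed fractional ideal. Then the expansion of $\mu h$ is a finite sum at each $y\in J$. This applies to elements of $\cS(V)$ and to $\Phi_\phi(\rho,\cdot)$. The operator $\mu$ commutes with $G$, so $\Phi_{\mu\phi}=\mu\Phi_\phi$.

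The space $C_c^\infty(K_\fp)$ has a basis consisting of the functions $1_{\fp^j}$ and the functions $\eta(y/\varpi_\fp^j)1_{\varpi_\fp^j\cO_\fp^*}(y)$, where $j\in\Z$ and $\eta$ is a non-trivial character of $\cO_\fp^*$. The operator $1-R_\fp$ takes $1_{\fp^j}$ to $1_{\varpi_\fp^j\cO_\fp^*}$ and fixes the other basis elements. Hence $\cS(V)$ has the basis
$$e_{z,\eta}(y)=\eta(y/z).$$
Here $z$ runs over representatives of $J/\widehat\cO^*$, and $\eta$ runs over the characters of $\widehat\cO^*$, extended to $\widehat\cO$ as primitive residue characters and by zero outside $\widehat\cO$. The function $\mu e_{z,\eta}$ is the restriction of $e_{z,\eta}$ to $z\widehat\cO^*$. Therefore
$$\mu:\cS(V)\longrightarrow C_c^\infty(J)$$
is an isomorphism of $G$-modules.

\begin{lem}\label{orb}
The conditions $\phi\sim0$, $\Phi_\phi=0$ and $\Phi_{\mu\phi}=0$ are equivalent.
\end{lem}

\begin{proof}
Each condition implies the next. Suppose that $\Phi_\psi=0$, where $\psi=\mu\phi$. The support of $\psi$ lies in a set $S=(\ov\Si\cup-\ov\Si)\times Y$, where $\ov\Si$ is the closure of a sector in $C$ and $Y$ is a finite union of cosets of $\widehat\cO^*$. Only finitely many $g$ satisfy $gS\cap S\ne\emptyset$. Let $\lambda=1/\sum_g 1_S\circ g$ on $S$ and $\lambda=0$ elsewhere, and put $\psi_g=\psi\cdot(\lambda\circ g^{-1})$. Almost all $\psi_g$ vanish, and
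$$\sum_g\psi_g=\psi,\qquad \sum_g\psi_g\circ g=\lambda\Phi_\psi=0.$$
So $\psi=\sum_g(\psi_g-\psi_g\circ g)$.

Each $\psi_g$ is a finite sum of products of an element of $C_c^\infty(J)$ and an odd step function of $\rho$ with rational breaks. Replace its value on each break by the mean of the one-sided limits. This operation is linear, commutes with $G$ and fixes $\psi$. After it the $\mu^{-1}\psi_g$ are kernels, so $\phi\sim0$.
\end{proof}

\noindent
{\it Step 2. The coefficients determine the orbital sum.}

\begin{lem}\label{primes}
If $\Th_\phi\approx0$, then $\Phi_\phi=0$.
\end{lem}

\begin{proof}
Write $a(n)$ for the coefficients of $\Th_\phi$, and fix $y\in J$. It suffices to show that $\Phi_\phi(\cdot,y)$ vanishes on a dense set of rays in $C^+$. Choose $M$ such that $\phi$ is invariant under the group $U$ of elements of $\widehat\cO^*$ congruent to $1$ modulo $M$. We also require that, for all primes $\ell\nmid M$, the component $y_\ell$ is a unit and $\phi$ depends on the $\ell$-adic variable only through the factor $1_{\cO_\ell}$.

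Let $K$ be a field. By (E), any sector contains elements $x\in K\cap y\varpi_\fl U$ with $\fl$ lying over an arbitrarily large split prime $\ell$. Since $T$ acts simply transitively on the level set of $x$,
$$a(Q(x))=\sum_{t\in T}\phi(tx,tx).$$
Only those $t$ with $v_\fl(t)\in\{0,-1\}$ contribute. If $v_\fl(t)=0$, the term equals $\phi(tx,ty)$. If $v_\fl(t)=-1$, then $tx=t'\ov x$ with $t'\in T$ and $v_\fl(t')=0$, and the term equals $\phi(t'\ov x,t'\ov y)$. These are all the terms of $\Phi_\phi(x,y)$ that can be non-zero. Thus
$$\Phi_\phi(x,y)=a(Q(x)).$$
The right side vanishes for large $\ell$, because $v_\ell(Q(x))=1$.

Now let $V$ be split, with $Q=x_1x_2$. Write $y=(r_1u_1,r_2u_2)$ with $r_i\in\Q_{>0}$ and $u_i\in\widehat\Z^*$. Let $G_M$ be generated by conjugation and by the $t\in T$ that are units outside $M$. Put $D(x)=\sum_{g\in G_M}\phi(gx,gx)$. For distinct primes $\ell_i\nmid M$ we have
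$$a(r_1r_2\ell_1\ell_2)=D(r_1\ell_1,r_2\ell_2)+D(r_1\ell_1\ell_2,r_2),\qquad
a(r_1r_2\ell_3)=D(r_1\ell_3,r_2).$$
For positive integers $j$ prime to $M$, the $g$ contributing to $D(r_1j,r_2)$ lie in a finite set independent of $j$. As $j\to\infty$, the ray of each $g(r_1j,r_2)$ tends to an isotropic ray. So for large $j$, the number $D(r_1j,r_2)$ depends only on $j$ modulo $M$.

Take large primes $\ell_1\equiv u_1$, $\ell_2\equiv u_2$ and $\ell_3\equiv u_1u_2$ modulo $M$, and put $x=(r_1\ell_1,r_2\ell_2)$. Then
$$\Phi_\phi(x,y)=D(x)=a(r_1r_2\ell_1\ell_2)-a(r_1r_2\ell_3)=0.$$
By the prime number theorem for progressions, the ratios $\ell_1/\ell_2$ are dense in $\R_{>0}$.
\end{proof}

The same computation gives the following fact for any kernel on the split plane.

\smallskip\noindent
(S) {\it For each $n>0$ there is $M$ such that $a(n\ell)$, for large primes $\ell$, depends only on $\ell$ modulo $M$.}

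\medskip\noindent
{\it Step 3. Proof of Theorem \ref{main}(a).}
Number the planes so that $V_0$ is split, allowing $\phi_0=0$. For $i\ge1$ let $K_i$ be the field of $V_i$ and $\omega_i$ its quadratic character. Let $a_i(n)$ be the coefficients of $\Th_{\phi_i}$. Suppose that $F\approx0$. By Lemmas \ref{orb} and \ref{primes}, it suffices to prove that $\Th_{\phi_i}\approx0$ for all $i\geq1$, since the same then follows for $i=0$.

Fix $n>0$ such that no rational vector of norm $Q_i=n$ lies on an edge of $\phi_i$. This excludes finitely many square classes. Choose $M$ such that (S) holds for $a_0$ and $n$, and such that each $\phi_i$ with $i\ge1$ is supported on a fractional ideal $\fa_i$ and periodic under $M\fa_i$.

Let $L$ be the compositum of the $K_i$. Let $\varepsilon_0\in L\otimes\R=\R^{[L:\Q]}$ have one coordinate $-1$ and all others $1$. For $\gamma\in\Gal(L/\Q)$ put $\varepsilon=\varepsilon_0\gamma(\varepsilon_0)$, so that $\Nm_{L/K_i}\varepsilon=\omega_i(\gamma)$. By (E), there are $\Pi\in\cO_L$ with $\Pi\equiv1\pmod M$, with arbitrarily large prime norm $\ell$, and with direction arbitrarily close to that of $\varepsilon$. Put $\pi_i=\Nm_{L/K_i}\Pi$.

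Every $x'\in\fa_i$ with $Q_i(x')=n\ell$ is uniquely of the form $\pi_ix$ or $\ov\pi_ix$, where $x\in\fa_i$ and $Q_i(x)=n$. We have $x'\equiv x\pmod{M\fa_i}$. The rays of these $x$ form a closed discrete set that misses the edges of $\phi_i$ and their negatives. The direction of $\pi_i$ is close to that of the scalar $\omega_i(\gamma)$. Since $\phi_i$ is odd in its first argument, a close enough approximation gives $\phi_i(x',x')=\omega_i(\gamma)\phi_i(x,x)$. Therefore
$$0=a_F(n\ell)=a_0(n\ell)+2\sum_{i\ge1}\omega_i(\gamma)a_i(n).$$

As $\ell\equiv1\pmod M$, the term $a_0(n\ell)$ does not depend on $\gamma$. Independence of characters now gives $\sum_{K_i=K}a_i(n)=0$ for each field $K$. At most one of the planes with $K_i=K$ represents $n$. Hence $a_i(n)=0$ for all $i\ge1$, which proves (a).

\medskip\noindent
{\it Step 4. The span of Hecke's series.}
Let $K_+^*$ be the group of totally positive elements of $K$. Let $\chi$ be a continuous character of finite order of $J/K_+^*$ with $\chi(-1)=-1$. We also view $\chi$ as a primitive character of integral ideals, and put $\theta_\chi=\sum_\fb\chi(\fb)q^{N\fb}$. By results of Hecke \cite[4.7, 4.8]{Mi} and class field theory, if $K$ is a field, the $\theta_\chi$ are the newforms whose representation is induced from $K$. If $K=\Q\oplus\Q$, they are the Eisenstein newforms without their constant terms.

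\begin{lem}\label{span}
The series $H(h)$, taken over all planes with a given $K$, span the same space as the $\theta_\chi(q^r)$, $r\in\Q_{>0}$.
\end{lem}

\begin{proof}
The $E$-invariant functions are spanned by the $e_{z,\eta}$ with $\eta|_E=1$. If $\eta(-1)=1$, then $H(e_{z,\eta})=0$. Otherwise $H(e_{z,\eta})$ is twice the sum over the totally positive $x$ modulo $E$. In this sum $\fb=(x/z)$ runs over the integral ideals in the narrow class of $z^{-1}$ that are prime to the conductor of $\eta$.

The character $\eta$ has $h_K$ extensions $\chi$ to $J/K_+^*$, where $h_K$ is the narrow class number. Each of them satisfies $\eta(x/z)\chi(\fb)=\chi(x/z)=\chi(z)^{-1}$. By orthogonality,
$$H(e_{z,\eta})=\frac{2}{h_K}\sum_\chi\chi(z)^{-1}\theta_{\chi^{-1}}\bigl(q^{\alpha N(z)}\bigr),$$
where $N(z)$ is the norm of the ideal of $z$. This gives one inclusion. For the other, let $z$ run over representatives of the narrow classes, take $\alpha=r/N(z)$, and invert these equations.
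\end{proof}

\noindent
{\it Step 5. Proof of Theorem \ref{main}(b).}
Lemma \ref{span} gives (iv)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iv). Keep the numbering of Step 3 and write $F'=\sum_\theta F'_\theta$. For fixed $m>0$ and all large primes $\ell$,
\begin{equation}\label{frob}
a_F(m\ell)=\sum_\theta a_{F'_\theta}(m)\Tr\varrho_\theta(\Frob_\ell).
\end{equation}
Suppose that $a_{F'_\theta}(n)\ne0$ for a cuspidal $\theta$ without real multiplication. Then $\varrho_\theta\not\simeq\varrho_\theta\otimes\omega_i$ for all $i\ge1$. By Chebotarev's theorem we can choose distinct large primes $\ell_i$, inert in $K_i$, with $a_\theta(\ell_i)\ne0$. For $m=n\prod\ell_i$ we get $a_{F'_\theta}(m)\ne0$.

For large $\ell$, the number $m\ell$ is not a value of any $Q_i$ with $i\geq1$, so $a_F(m\ell)=a_0(m\ell)$. By (S) and Chebotarev's theorem, the class function in \eqref{frob} is then a combination of one-dimensional characters. But it contains the irreducible character $\Tr\varrho_\theta$ with a non-zero coefficient, a contradiction.

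By Lemma \ref{span}, $F'$ is therefore a constant plus a sum of series $H(h)$ on pairwise non-isometric planes. Applying (a) to the difference gives (iv).

(iv)$\Rightarrow$(iii). The sum in \eqref{bal} depends only on the equivalence class of $\phi$. It vanishes for $\phi_h$, because $\sum_{u\in E}\phi_h\circ u=\sign(\rho)h$ has no jumps.

(iii)$\Rightarrow$(iv). The value at $y$ of the sum in \eqref{bal} is the jump of $\Phi_\phi(\cdot,y)$ at $\rho$. So if $\phi$ is balanced, then $\Phi_\phi(\cdot,y)$ is constant on $C^+$, and
$$\Phi_{\mu\phi}(\rho,y)=\sign(\rho)\Lambda(y)$$
for a locally constant function $\Lambda$ on $J$. We have $\Lambda\circ g=\sign(g)\Lambda$, and $\Lambda$ is supported on $GY$ for a finite union $Y$ of cosets of $\widehat\cO^*$. Let $h'$ equal $\Lambda/\sum_{g\in E\backslash G}1_Y\circ g$ on $Y$ and zero elsewhere. Then $h'\in C_c^\infty(J)$ is $E$-invariant and $\sum_{g\in E\backslash G}\sign(g)h'\circ g=\Lambda$. For $h=\mu^{-1}h'$, formula \eqref{orbH} gives $\Phi_{\mu\phi_h}=\Phi_{\mu\phi}$. Hence $\phi\sim\phi_h$ by Lemma \ref{orb}.

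\medskip\noindent
{\it Step 6. Proof of Theorem \ref{main}(c).}
The first assertion follows from (b) and Lemma \ref{span}. For the second, let $F=\sum F_\theta$ be a form of weight $1$ with exponents in $Q(V)$, where all $F_\theta\neq0$. Call a prime {\it good} if $\alpha$, the levels of the $\theta$, and the numbers $r$ occurring in the $F_\theta$ are units at it. If $\ell$ is good and inert in $K$, then $a_F(n\ell)=0$ whenever $v_\ell(n)=0$. So $\sum a_\theta(\ell)F_\theta$ has zero coefficient at all such $n$.

We claim that if $\sum c_\theta F_\theta$ has zero coefficient at all $n>0$ that are units at some finite set of good primes, then all $c_\theta$ vanish. Take a counterexample with the fewest terms. It cannot have only one term, as the coefficient at the least $r$ occurring in that term shows. If $\theta$ and $\theta'$ both occur, choose a new good prime $\ell'$ with $a_\theta(\ell')\ne a_{\theta'}(\ell')$. Comparing the coefficients at $n$ and $n\ell'$ eliminates $\theta$ but not $\theta'$. This gives a shorter counterexample and proves the claim.

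Thus $a_\theta(\ell)=0$ for all good inert $\ell$, and so $\varrho_\theta\simeq\varrho_\theta\otimes\omega_K$, where $\omega_K$ is the character of $K$. A reducible representation with this property has the form $\psi\oplus\psi\omega_K$ and is even. Hence $\varrho_\theta$ is irreducible and induced from $K$. By Lemma \ref{span}, $F$ is a sum of series $H(h)$ on non-isometric planes with field $K$. These planes have disjoint sets of positive values, so only $V$ contributes. This completes the proof of Theorem \ref{main}.

\medskip\noindent
{\it Step 7. Proof of Theorem \ref{single}.}
Let $\Si\subset C^+$ be the open first quadrant. Comparing the terms on the axes gives
\begin{equation}\label{bdry}
\Th_{Q,f}=\Th_{w_\Si f}+\beta_{Q,f}.
\end{equation}
The isometries $-1$ and $\tau_t$ show that $w_\Si f\sim w_\Si f^\flat$. We have $\sign(A)=\sign(B)=-1$, and $-A$, $-B$ are the reflections fixing the edges of $\Si$.

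The trace of $AB$ is $4b^2/(ac)-2>2$. If a non-zero admissible function exists, then $AB$ preserves its lattice of periods, so this trace is an integer, as observed in \cite{P2}. If the trace is an integer, then $AB$ is a non-trivial element of $E$. In that case $K$ is a field, and we put $k=[E:\langle AB\rangle]$.

For admissible $f$ we have $\beta_{Q,f}=0$ and $(w_\Si f)\circ A=w_{-A\Si}f$. The sectors $\Si$ and $-A\Si$ together form a fundamental sector for $\langle AB\rangle$. This gives the unfolding identity of \cite{P2} in the form
\begin{equation}\label{unfold}
\Th_{Q,f}=\frac k2H(f^E).
\end{equation}

(a) Sufficiency follows from \eqref{bdry} and \eqref{unfold}. Conversely, let $\Th_{Q,f}$ be modular of weight $1$. Since $\beta_{Q,f}\approx0$, the kernel $w_\Si f^\flat$ is balanced by Theorem \ref{main}(b). Apply \eqref{bal} to the ray through $(1,0)$. The isometries preserving its line are $\pm1$ and $\pm A$, and together they contribute $\pm2(f^\flat+f^\flat\circ A)$. If $c/a$ is not a square, no isometry takes this line to the other axis. If $c/a=t^2$, the four isometries that do so give the same contribution again, because $w_\Si f^\flat$ is $\tau_t$-invariant.

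Thus $f^\flat\circ A=-f^\flat$, and likewise $f^\flat\circ B=-f^\flat$. Now \eqref{bdry} and \eqref{unfold} show that $\beta_{Q,f}$ is modular of weight $1$. It is also a sum of unary theta series of weight $1/2$, so it vanishes.

(b) The first assertion follows from (a) and the remark on the trace. For the second, write the given form as $H(h)$ by Theorem \ref{main}(c). Then $f=(h-h\circ A)/k$ is admissible, and $\Th_{Q,f}=H(h)$ by \eqref{equiv} and \eqref{unfold}.

(c) We may assume that $f\ne0$. Sufficiency follows from \eqref{equiv} and \eqref{unfold}. For the converse, let $I(\phi)\in\cS(V)$ be the integral of $\phi(\rho,\cdot)$ over the rays in $C^+$ with respect to hyperbolic length. Then $I(\phi\circ g)=\sign(g)I(\phi)\circ g$, and $I(w_\Si f)$ is a positive multiple of $f$. If $\Th_{Q,f}=0$, then $w_\Si f\sim0$ by Theorem \ref{main}(a). Applying $I$ to this relation gives the required expression for $f$. \qed

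\section{Remarks and examples}

\subsection{Linear relations}
By Lemmas \ref{orb} and \ref{primes}, $\Th_\phi$ vanishes if and only if $\Phi_{\mu\phi}$ vanishes on the support of $\mu\phi$. For a given kernel this is a finite computation.

In this subsection and the next we assume, as in \cite[Section 2]{P2}, that $2b/a$ and $2b/c$ are integers. Then $\Gamma=\langle A,B\rangle$ preserves $L=\Z^2$. The relations found in \cite{P2} for a fixed $Q$ come from $-1$ and $\tau_t$. We show that they are complete under a coprimality condition. Example 1 below shows that they are not complete in general.

Let $Q_0$ be the primitive integral positive multiple of $Q$. The lattice $L$ is an invertible module over its ring of multipliers. The generators of its completion $L_p$ are the vectors with $Q_0(y)\in\Z_p^*$. This has the following consequence.

\smallskip\noindent
(L) {\it If $y\in L_p$ and $Q_0(y)\in\Z_p^*$, then every isometry of $V\otimes\Q_p$ taking $y$ into $L_p$ preserves $L_p$.}

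\begin{prop}\label{coprime}
Let $f$ be an admissible function on $\Z^2$ of period $N$, supported on vectors $x$ with $\gcd(Q_0(x),N)=1$. If $a\ne c$, then $\Th_{Q,f}=0$ if and only if $f$ is even. If $a=c$, then $\Th_{Q,f}=0$ if and only if $f+f\circ\tau_1$ is even.
\end{prop}

\begin{proof}
Sufficiency is clear from \eqref{bdry}. The isometries of $L$ preserving $C^+$ form an infinite dihedral group containing $-A$ and $-B$. Suppose that one of its mirrors is spanned by a primitive vector $v=(m,n)\in\Si$. Then $k_1=2(am+bn)/Q(v)$ and $k_2=2(bm+cn)/Q(v)$ are positive integers with $mk_1+nk_2=2$. So $v=(1,1)$ and $a=c$. Hence the only isometries of $L$ taking a point of $\Si$ into $\pm\ov\Si$ are $\pm1$, together with $\pm\tau_1$ if $a=c$.

Suppose that $\Th_{Q,f}=0$, and let $x\in L$ satisfy $\gcd(Q_0(x),N)=1$. Choose $y\in J$ such that $y_p$ generates $L_p$ for all $p$ and $y_p=x$ for $p\mid N$. By Lemma \ref{primes} and (L),
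$$0=\Phi_{w_\Si f}(\rho,y)=\sum_{g:\,gL=L}w_\Si(g\rho)f(gx).$$
For $\rho\in\Si$ this is the stated condition at $x$. At the remaining vectors the condition is trivial.
\end{proof}

\subsection{Symmetric orbits}
We recall the terminology of \cite{P2}. A $\Gamma$-orbit $O\subset(\Z/N\Z)^2$ is {\it admissible} if it is the support of an admissible function $f_O$, which is then unique up to a scalar. It is {\it symmetric} if $-O=O$, and {\it odd} if in addition $f_O$ is odd. When $a/c$ is not a square, \cite{P2} leaves open whether $\Th_{Q,f_O}\ne0$ for odd symmetric and for asymmetric admissible orbits.

\begin{prop}\label{sym}
If $a/c$ is not a rational square, then $\Th_{Q,f_O}\ne0$ for every $N$ and every odd symmetric admissible orbit $O$.
\end{prop}

\begin{proof}
The index $k=[E:\langle AB\rangle]$ is odd. Otherwise a square root of $AB$ in $E$ would take one edge of $\Si$ to the other, and $a/c$ would be a square.

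Let $X=x_0+NL$ be a class in $O$. After removing a common factor we may assume that $x_0\notin pL$ for all $p\mid N$. Since $O$ is odd, $-X=gX$ for some $g\in\Gamma$ of sign $-1$. So $X$ is preserved by the reflection $s=-g$, which has sign $1$. On the other hand, no totally negative $\delta\in T$ preserves $X$. Indeed, such a $\delta$ would be a unit, so $\delta^k\in-\langle AB\rangle$, and $f_O$ would be even.

Let $T_p$ be the group of elements of norm one in $K\otimes\Q_p$. Let $P_p\subset T_p$ be the stabilizer of the closure $X_p$ of $X$, and put $P=\prod P_p$. The group
$$\cC=\{z\in J:\Nm z=1\}/(T\cap K_+^*)P$$
is finite, and we have just shown that the class $\sigma$ of $-1$ in $\cC$ is non-trivial. For an invertible $y_p\in X_p$ put
$$Y_p(y_p)=\{t\in T_p:ty_p\in X_p\},\qquad \nu_p=\sum_{t\in Y_p(y_p)/P_p}[t]\in\Z[\cC].$$
The sum is finite because $Y_p(y_p)$ is compact.

Assume that $\Th_{Q,f_O}=0$. Then $H(1_X^E)=0$ by \eqref{equiv} and \eqref{unfold}. Lemma \ref{primes}, formula \eqref{orbH} and the symmetry $s$ give
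$$\sum_{t\in T/(E\cap P)}\sign(t)1_X(ty')=0\qquad\text{for all }y'\in J.$$
Take $y'=zy$, where $\Nm z=1$ and $y=(y_p)\in J$ with $y_p\in X_p$. The positive terms count the coefficient of $[z]$ in $\prod_p\nu_p$, and the negative terms count that of $\sigma[z]$. Thus
\begin{equation}\label{ring}
(1-\sigma)\prod_p\nu_p=0.
\end{equation}

{\it Odd primes.} For odd $p$ we can choose $y_p$ so that $\nu_p$ has an odd number of terms. If $p\nmid N$, take a generator of $L_p$; then $\nu_p=1$ by (L). If $p\mid N$, take $y_p=(x_0+sx_0)/2$. This vector lies on the mirror of $s$, so $Y_p(y_p)$ is stable under inversion. The group $P_p$ is pro-$p$, since its elements act on $L/pL$ with determinant one and fix $x_0$. So $t^2\in P_p$ implies $t\in\pm P_p$. As $-y_p\notin X_p$, inversion has exactly one fixed point on $Y_p(y_p)/P_p$, and this set has odd cardinality.

Let $\cC_2$ be the largest quotient of $\cC$ that is a $2$-group. A sum of an odd number of roots of unity of $2$-power order is non-zero. Applying the characters of $\cC_2$ to \eqref{ring}, we find that $(1-\sigma)\nu_2=0$ in $\Z[\cC_2]$. Since $1\in Y_2(y)$, this implies:

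\smallskip\noindent
$(*)$ {\it For every invertible $y\in X_2$, some element of $Y_2(y)$ has image $\sigma$ in $\cC_2$.}

\smallskip\noindent
If $N$ is odd, this contradicts (L). From now on let $i=v_2(N)\ge1$.

{\it The prime $2$.} An element $t$ as in $(*)$ cannot lie in a pro-$2$ subgroup of $T_2$. Suppose it does. Then $[t]=\sigma$ in $\cC$, so $tP$ contains a totally negative $\delta\in T$. This $\delta$ is a unit, and $\delta^{2^d}$ preserves $L$ for large $d$. So does $\delta^k$, and $k$ is odd, hence $\delta L=L$. Therefore $tL_2=L_2$. Together with $ty\in X_2$ this gives $t\in P_2$, and so $\sigma=1$, which is false.

If $2$ ramifies in $K$, then $T_2$ is pro-$2$ and we are done. Otherwise write $\cO_2=\Z_2[\omega]$ with $\Tr\omega=1$. After multiplication by an element of $(K\otimes\Q_2)^*$ we may assume that $L_2=\Z_2+2^e\Z_2\omega$. Let $j\le i$ be maximal with $X_2\subset2^j\cO_2$, and put $X'=2^{-j}X_2$. Scaling does not change $P_2$ or the sets $Y_2$, so we work with $X'$. We use the implication
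\begin{equation}\label{cong}
y\in\cO_2\setminus2\cO_2,\quad t\in T_2,\quad ty\equiv y\pmod{2^d}\quad\Longrightarrow\quad t\equiv1\pmod{2^d},
\end{equation}
valid for $d\ge1$. If $2$ is inert, it holds because $y$ is a unit. If $2$ splits, one looks at a unit coordinate of $y$.

If $j<i$, then $X'$ lies in one non-zero class modulo $2$. By \eqref{cong}, $Y_2(y)$ then lies in the pro-$2$ group $1+2\cO_2$, which contradicts $(*)$.

Let $j=i$, and write $x_0=u_0+2^ev\omega$. Then $u_0$ is even, so $v$ is odd and $e\ge i$. If $e>i$, then $X'\subset\Z_2+2\cO_2$, and $X'$ contains a unit $y$. All units in $X'$ are congruent to $1$ modulo $2$. So again $Y_2(y)\subset1+2\cO_2$, a contradiction.

There remains the case $j=i=e$, in which
$$X'=\{u+v'\omega:u\in\Z_2,\ v'\equiv v\pmod{2^e}\}.$$
The map $x\mapsto-\ov x$ preserves $X'$ and changes the parity of $u$. Suppose that two elements of $X'$ have the same norm and have first coordinates $u,u'$ of the same parity. Then $(u-u')(u+u'+v)\equiv0\pmod{2^e}$, so the two elements are congruent modulo $2^e$. An element $t\equiv1\pmod{2^e}$ of $T_2$ preserves $L_2$. Hence \eqref{cong} gives
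$$Y_2(y)=P_2\cup(-\ov y/y)P_2.$$
Let $\xi\in T_2$ be $(2,\frac12)$ if $2$ splits, and a primitive cube root of unity if $2$ is inert. For $t=\xi$ and $t=\xi^2$, the element $y=v(\omega-\ov\omega)/(1+t)$ lies in $\cO_2$ and satisfies $-\ov y/y=t$ and $y-\ov y=v(\omega-\ov\omega)$. So $y\in X'$. By $(*)$, both $\xi$ and $\xi^2$ have image $\sigma$ in $\cC_2$. This is impossible, since $\sigma$ has order $2$.
\end{proof}

\subsection{Examples}
\ 

\noindent
1. {\it An asymmetric orbit with zero series.} Let $Q=m^2+6mn+2n^2$ and $N=203=7\cdot29$, and let $O$ be the orbit of $(11,-6)$. Here $a/c$ is not a square. The map $(m,n)\mapsto m+n(3+\sqrt7)$ identifies $\Z^2$ with $\cO=\Z[\sqrt7]$ and $Q$ with the norm. We have $Ax=-\ov x$ and $Bx=-\epsilon\ov x$, where $\epsilon=8+3\sqrt7$. The vector $(11,-6)$ becomes $x_0=-\sqrt7\,\pi$, where $\pi=6+\sqrt7$ is totally positive of norm $29$. Put
$$Z_1=(\sqrt7+7\cO)\cap\pi\cO,\qquad Z_2=(\sqrt7+7\cO)\cap29\cO,\qquad Z=Z_1\setminus Z_2.$$

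The unit $\epsilon$ fixes $\sqrt7$ modulo $7$. Modulo $\ov\pi$ it is congruent to $-3$, which is a primitive root modulo $29$. Hence $Z$ is the union of the $\langle\epsilon\rangle$-orbit of $x_0+203\cO$. The sets $Z$ and $AZ$ are disjoint, as one sees from divisibility by $\ov\pi$. So $O$ is admissible, with $f_O=1_Z-1_Z\circ A$. It is asymmetric because $Z\cup AZ\subset\sqrt7+7\cO$.

The set $Z_2$ is preserved by $A$. The set $Z_1=\pi(-\sqrt7+7\cO)$ is preserved by $x\mapsto-\pi\ov x/\ov\pi$. Both isometries have sign $-1$, so \eqref{equiv} and \eqref{unfold} give
$$\Th_{Q,f_O}=0.$$
Since $f_O$ is not even, this relation does not follow from those listed in \cite{P2}.

Equivalently, Hecke's series of the coset $x_0+203\cO$ vanishes, although no isometry of sign $-1$ preserves this coset. Indeed, the reflections of $\cO$ interchange $\pi\cO$ and $\ov\pi\cO$, and the maps $-\epsilon^j$ send $\sqrt7$ to $-\sqrt7$ modulo $7$. So Hecke's sufficient condition for vanishing is not necessary.

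\smallskip\noindent
2. {\it A form with no modular series.} For $Q=3m^2+8mn+3n^2$ we have $4b^2/(ac)=64/9$. So no choice of $f$ makes $\Th_{Q,f}$ a non-zero modular form of weight $1$.

If $f$ takes rational values, this remains true for non-congruence subgroups, and so does Theorem \ref{single}(a) for every $Q$. Indeed, $\Th_{Q,f}$ then has bounded denominators. By \cite{CDT}, a modular form of integral weight with integer coefficients for a subgroup of finite index in $\SL_2(\Z)$ is modular for a congruence subgroup.

\end{document}
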